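\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\l{\lambda}
\def\al{\alpha}
\def\Fil{\mathcal F}
\def\Jn{J_\lambda^{new}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Quaternionic multiplication for generalized Legendre curves of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primitive part of the Jacobian of $y^N=x^i(1-x)^j(1-\l x)^k$. For $N=3,4,6$, Deines, Fuselier, Long, Swisher and Tu characterized quaternionic multiplication by the algebraicity of a quotient of two Beta values. We prove such a criterion for every $N$, over the real cyclotomic field, and compute the generic endomorphism algebra of every family. We then find all families in which every fiber admits a quaternion algebra over $\Q$, and all $N$ for which the original statement remains true.
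\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic triangle group comes with a quaternion algebra over a totally real field, which Takeuchi \cite{Takeuchi} computed from the angles of the triangle. The same group is the projective monodromy group of a hypergeometric equation, whose solutions are periods of the generalized Legendre curves
\[
C_\l^{[N;i,j,k]}:\ y^N=x^i(1-x)^j(1-\l x)^k,\qquad \l\in\C\setminus\{0,1\},
\]
see \cite{Wolfart}, \cite{Archinard}. We ask when a quaternion algebra acts on the Jacobians of these curves.

Throughout, $N\ge3$, $1\le i,j,k<N$, $N\nmid i+j+k$ and $\gcd(N,i,j,k)=1$. Let $X_\l^{[N;i,j,k]}$ be the smooth model and $\Jn$ the primitive part of its Jacobian, of dimension $\varphi(N)$. The algebra $E_\l=\End(\Jn)\otimes\Q$ contains $K=\Q(\zeta)$, where $\zeta=e^{2\pi\sqrt{-1}/N}$. Put
\[
\beta=B\Big(\frac{N-i}N,\frac{N-j}N\Big)\Big/B\Big(\frac kN,\frac{2N-i-j-k}N\Big),\qquad B(a,b)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}.
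\]
For $N=3,4,6$, Deines, Fuselier, Long, Swisher and Tu \cite[Theorem 1]{DFLST} proved that $E_\l$ contains a quaternion algebra over $\Q$ for each algebraic $\l$ if and only if $\beta\in\Qb$. As in their proof, fibers with complex multiplication (CM) must be left aside here. For other $N$ they discuss three examples. The closest result known to us for unbounded $N$ is due to Xue and Yu \cite{XY}, who classify the algebras $E_\l$ when $i=j=k=1$ and $N$ is a prime power.

We treat all $N$ and all exponents. Let $F=\Q(\zeta+\zeta^{-1})$ and $G=(\Z/N\Z)^\times=\mathrm{Gal}(K/\Q)$. The family is described by
\[
\al=(\al_1,\al_2,\al_3,\al_4)=\tfrac1N(i,j,k,-i-j-k)\in(\Q/\Z)^4 .
\]
Write $z_m=e^{2\pi\sqrt{-1}\al_m}$ and let $\{\cdot\}$ be the fractional part. Set
\[
d_s=\sum_{m=1}^4\{s\al_m\}-1\quad(s\in G),\qquad
\delta=\prod_{m=1}^4(1-z_m)\in F^\times,\qquad
D=\left(\frac{(\zeta-\zeta^{-1})^2,\ \delta}{F}\right)\supset K.
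\]

\begin{theorem}\label{thm:1}
For every $N\ge3$, the following are equivalent.
\begin{enumerate}
\item $\beta\in\Qb$.
\item $d_s=1$ for all $s\in G$.
\item For every $\l$, the inclusion $K\subset E_\l$ extends to an embedding of $D$.
\item For some $\l$, $E_\l$ has a quaternion subalgebra with center $F$ which contains $K$.
\item For some $\l$ such that $\Jn$ does not have CM, $E_\l$ contains a quaternion algebra over a totally real field of degree $\varphi(N)/2$.
\end{enumerate}
\end{theorem}

For $N=3,4,6$ we have $F=\Q$, and this gives back the theorem of \cite{DFLST}.

Next we determine the whole algebra $E$ of the generic fiber, that is, $E_\l$ for transcendental $\l$. Let $\mathfrak V=\{1,(12)(34),(13)(24),(14)(23)\}$ permute the entries of $\al$, and put
\[
S=\{t\in G:\ t\al\in\mathfrak V\al\},\qquad
(c_0,c_1,c_\infty)=\Big(4\cos^2\tfrac{(i+j)\pi}N,\ 4\cos^2\tfrac{(j+k)\pi}N,\ 4\cos^2\tfrac{(i+k)\pi}N\Big).
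\]
The group $S$ has order $1$, $2$ or $4$.

\begin{theorem}\label{thm:2}
Suppose that $d_s=1$ for some $s$. Let $H=\pm S$ if $\beta\in\Qb$, and $H=S$ otherwise. Put $n=|H|$ and $L=K^H$. The generic fiber does not have CM, and
\[
E=K\ \text{ if }n=1,\qquad E\cong M_{n/2}(Q)\ \text{ if }n=2,4,8.
\]
Here $Q=M_2(L)$ if one of $c_0,c_1,c_\infty$ equals $4$. Otherwise two of them, say $c$ and $c'$, are nonzero, and $Q=\big(\frac{c(c-4),\,cc'\delta}{L}\big)$.

If instead $d_s\ne1$ for all $s$, then every fiber has CM and $E_\l\cong M_{2n}(K^H)$, where now $H=\{t:d_{ts}=d_s\text{ for all }s\}$ and $n=|H|$.
\end{theorem}

This gives the isogeny decomposition of the generic fiber. It also lets us settle the question for quaternion algebras over $\Q$. For a prime $p\mid N$, write $N=p^eM$ with $p\nmid M$. Let $\nu_p=\sum p^e/\ord(\al_m)$, summed over the entries whose order is a power of $p$. Call $p$ \emph{obstructing} if $M>2$, $\nu_p$ is odd, and $-1$ is congruent modulo $M$ to a power of $p$ (to a power of $4$, when $p^e=2$).

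\begin{theorem}\label{thm:3}
The algebra $E_\l$ contains a quaternion algebra over $\Q$ for every $\l\in\Qb\setminus\{0,1\}$ if and only if one of the following holds:
\begin{enumerate}
\item $d_s\neq1$ for all $s\in G$;
\item $S\ne\{1\}$;
\item $\beta\in\Qb$ and no prime is obstructing.
\end{enumerate}
\end{theorem}

We deduce the exact range in which the theorem of \cite{DFLST} holds as stated.

\begin{theorem}\label{thm:4}
Suppose that $N=4$, $8$, $p^e$ or $2p^e$, where $p$ is an odd prime and, in the last case, the order of $2$ modulo $p$ is not divisible by $4$. Then for all $i,j,k$ and each fiber without CM, $E_\l$ contains a quaternion algebra over $\Q$ if and only if $\beta\in\Qb$.

For every other $N\ge3$ there are $i,j,k$ for which this equivalence fails, both at the generic fiber and at infinitely many fibers over $\Qb$ without CM.
\end{theorem}

Special fibers can have more endomorphisms than the generic one. In \S\ref{ss:16} we give a family with $E=K$ in which a dense set of fibers without CM admit $M_2(\Q)$. So, in general, no criterion in terms of $N,i,j,k$ alone applies to every fiber without CM. We do not determine all special fibers, but for $N$ prime to $6$ we can control them.

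\begin{theorem}\label{thm:5}
Let $\gcd(N,6)=1$, and let $P$ be the group of $t\in G$ such that $t\al$ is a permutation of $\al$. Suppose that $\beta\notin\Qb$ and that $\Jn$ does not have CM. Then $E_\l$ is central simple of degree $[K:L_\l]$ over a field $L_\l$ with $K^P\subset L_\l\subset K^S$. In particular $E_\l\cong E$ if $P=S$, and $E_\l$ contains no quaternion algebra if $|P|$ is odd.
\end{theorem}

The equivalence of (1) and (2) in Theorem \ref{thm:1} is an application of a theorem of Wolfart and W\"ustholz \cite{WW}. That condition (2) forces some quaternion algebra to act is one of Shimura's exceptional cases \cite[Theorem 5]{Shimura}; we redo the construction in order to identify the algebra. For Theorem \ref{thm:2} we write $E_\l$ as a crossed product, as Ribet \cite{Ribet} did for modular abelian varieties, and compute it from the monodromy in the manner of \cite{Takeuchi}. The multiplicities $d_s$ are also used to restrict endomorphisms in \cite{XY}, following Zarhin. The proof of Theorem \ref{thm:5} builds on the method of Koblitz and Rohrlich \cite{KR} and Aoki \cite{Aoki}. The last section contains examples and corrects one from \cite{DFLST}.

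\section{Preliminaries}

\subsection{Notation}
Subalgebras contain the identity of the ambient algebra, and $M_2$ counts as a quaternion algebra. An abelian variety $A$ has CM if $\End(A)\otimes\Q$ contains a commutative semisimple algebra of dimension $2\dim A$. For $t\in G$, let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$ of $K$. A map $u$ is \emph{$t$-semilinear} if $ua=\sigma_t(a)u$ for all $a\in K$. Any four nonzero elements of $\Q/\Z$ with sum $0$ and least common denominator $N$ occur as $\al$.

\subsection{The Hodge structure}
The automorphism $A_\zeta:(x,y)\mapsto(x,\zeta^{-1}y)$ makes $V=H_1(\Jn,\Q)$ a $2$-dimensional vector space over $K$. Thus $V\otimes_\Q\C=\bigoplus_{s\in G}V_s$, where $K$ acts on the plane $V_s$ through $\sigma_s$. The intersection form $\psi$ satisfies $\psi(av,v')=\psi(v,\bar av')$ for $a\in K$.

Let $\Fil=\bigoplus\Fil_s\subset V\otimes\C$ be the annihilator of the holomorphic differentials. It is its own orthogonal complement for $\psi$, and $E_\l$ is its stabilizer in $\End_\Q(V)$. The count of holomorphic differentials in \cite{Wolfart}, \cite{Archinard} gives
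\[
\dim\Fil_s=2-d_s=d_{-s}.
\]
The Hermitian form $\sqrt{-1}\,\psi(v,\bar v')$ on $V_s$ is indefinite exactly when $d_s=1$. An invertible $t$-semilinear element of $E_\l$ maps $\Fil_{ts}$ onto $\Fil_s$, so its existence implies
\begin{equation}\label{eq:stab}
d_{ts}=d_s\quad\text{for all }s\in G.
\end{equation}

\subsection{Monodromy}
The monodromy group $\Gamma$ of the family acts $K$-linearly on $V$ and preserves $\psi$. Integration of $dx/y$ identifies $V_1$ with the solution space of the hypergeometric equation with parameters $(\frac kN,\frac{N-i}N;\frac{2N-i-j}N)$, see \cite{Wolfart} or \cite[6.8.6]{Katz}. Reading off the local exponents, we see that $\Gamma$ has generators $g_0,g_1,g_\infty$ with $g_0g_1g_\infty=1$ and with eigenvalues
\[
(1,z_1z_2),\qquad(1,z_1z_4),\qquad(z_3,z_1^{-1})
\]
respectively. Hence $c_r=\tr(g_r)^2/\det g_r$ for $r=0,1,\infty$, and
\[
w:=\tr g_0\,\tr g_1\,\tr g_\infty=\sum_{m=1}^4(z_m+z_m^{-1}).
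\]

\begin{lemma}\label{lem:comm}
Let $g,g'$ be two of the three generators and $T=gg'-g'g$. Then
\[
gT+Tg=\tr(g)\,T,\qquad T^2=\det(gg')\,\delta .
\]
In particular, no generator is scalar and every $V_s$ is irreducible under $\Gamma$.
\end{lemma}

\begin{proof}
The first identity follows from Cayley--Hamilton. As $T$ has trace zero,
\[
T^2=-\det T=\det(gg')\big(\tr(gg'g^{-1}g'^{-1})-2\big).
\]
By Fricke's trace identity the last factor is $c_0+c_1+c_\infty-w-4$. This expands to $\delta$, because $z_1z_2z_3z_4=1$. So $T$ is invertible, and $g,g'$ have no common eigenvector.
\end{proof}

\begin{lemma}\label{lem:traces}
If $\sigma_t$ fixes $c_0,c_1,c_\infty$ and $w$, then $t\in\pm S$.
\end{lemma}

\begin{proof}
Multiplication by $t$ preserves each of $\al_1+\al_2$, $\al_1+\al_3$, $\al_1+\al_4$ up to sign. The group $\pm\mathfrak V$ acts on these sums through all eight sign changes and preserves $w$. So some $\al'\in\pm\mathfrak V\,t\al$ has the same three sums and the same $w$ as $\al$. The sums add up to $2\al_1$, hence $\al'=\al$ or $\al'=\al+(\frac12,\frac12,\frac12,\frac12)$. In the second case $w=-w$, so some $\tr g_r$ vanishes. Then one of the sums is $\frac12$, which gives $\al'\in-\mathfrak V\al$. In both cases $t\al\in\pm\mathfrak V\al$.
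\end{proof}

\subsection{Values of the Beta function}
For $a,b\in\frac1N\Z$ with $a,b,a+b\notin\Z$, the set
\[
\Phi(a,b)=\{s\in G:\{sa\}+\{sb\}<1\}
\]
is a CM type of $K$, and $B(a,b)$ is a period of an abelian variety of that type. The ``if'' part of the next theorem is also in \cite{KO}.

\begin{theorem}[Wolfart--W\"ustholz \cite{WW}]\label{thm:WW}
For two such pairs, $B(a,b)/B(a',b')$ is algebraic if and only if $\Phi(a,b)=\Phi(a',b')$.
\end{theorem}

\begin{corollary}\label{cor:beta}
We have $\beta\in\Qb$ if and only if $d_s=1$ for all $s\in G$.
\end{corollary}

\begin{proof}
If $i+j=N$, then all $d_s=1$, and $\beta\in\Qb$ by the reflection formula. Otherwise, $\beta\in\Qb$ if and only if $\Phi(-\al_1,-\al_2)=\Phi(\al_3,\al_4)$. The numbers $\{s\al_3\}+\{s\al_4\}$ and $\{-s\al_1\}+\{-s\al_2\}$ lie in $(0,2)\setminus\{1\}$ and differ by the integer $d_s-1$. So they lie on the same side of $1$ exactly when $d_s=1$.
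\end{proof}

\subsection{Specialization}\label{ss:spec}
The $\Jn$ form an abelian scheme over $\mathbb P^1_{\Qb}\setminus\{0,1,\infty\}$. All endomorphisms of its geometric generic fiber extend over a finite \'etale Galois cover of the base. Hence $\Gamma$ normalizes $E$, a subgroup of finite index centralizes $E$, and $E$ embeds in every $E_\l$ compatibly with $K$. By the specialization theorem of Noot \cite{Noot} and Masser \cite{Masser}, this embedding is an isomorphism for infinitely many $\l\in\Qb$.

\section{Endomorphisms of a fiber and proof of Theorem \ref{thm:1}}

\begin{prop}\label{prop:cross}
Suppose that $\Jn$ does not have CM. There is a subgroup $H_\l\subset G$, whose elements satisfy \eqref{eq:stab}, such that
\[
E_\l=\bigoplus_{t\in H_\l}Ku_t
\]
with $u_t$ invertible and $t$-semilinear. The algebra $E_\l$ is central simple of degree $|H_\l|$ over $L_\l=K^{H_\l}$. Its commutant $Q_\l$ in $\End_\Q(V)$ is a quaternion algebra over $L_\l$ in the same Brauer class. If $E_\l$ contains a quaternion algebra, then $|H_\l|$ is even.
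\end{prop}

\begin{proof}
The Rosati involution $\dagger$ induces complex conjugation on $K$. The centralizer of $K$ in $E_\l$ is stable under $\dagger$, so it is a semisimple $K$-subalgebra of $\End_K(V)=M_2(K)$. If it were larger than $K$, it would contain a commutative semisimple algebra of dimension $2$ over $K$, and $\Jn$ would have CM. So it equals $K$.

As a $K\otimes_\Q K$-module, $E_\l$ is the direct sum of its $t$-semilinear parts. If $u\neq0$ is $t$-semilinear, then $u^\dagger u$ is nonzero and commutes with $K$, so it lies in $K^\times$. Thus $u$ is invertible and spans that part over $K$. So $E_\l$ is a crossed product for $K/L_\l$.

Since $\dim_{L_\l}V=2|H_\l|$, the claim on $Q_\l$ follows from the double centralizer theorem. Finally, $E_\l$ has a complex representation of dimension $|H_\l|$, and every complex representation of a quaternion algebra has even dimension.
\end{proof}

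\begin{prop}\label{prop:star}
If $d_s=1$ for all $s$, then every $E_\l$ contains a $(-1)$-semilinear element with square $\delta$.
\end{prop}

\begin{proof}
Choose a nonzero alternating $K$-bilinear form on $V$, and let $\psi'$ be its trace to $\Q$. Define $u\in GL_\Q(V)$ by $\psi'(v,v')=\psi(v,uv')$. Then $u$ is $(-1)$-semilinear. The $V_s$ are mutually orthogonal for $\psi'$ and each $\Fil_s$ is a line, so $\Fil$ is isotropic for $\psi'$. Hence $\psi(\Fil,u\Fil)=0$, and $u\in E_\l$.

For $g\in\Gamma$ we have $\psi'(gv,gv')=\psi'(\det(g)v,v')$, and $\det g$ is a root of unity. It follows that
\begin{equation}\label{eq:twist}
gu=\det(g)\,ug .
\end{equation}
So $u^2$ commutes with $\Gamma$ and with $K$, and it lies in $K$ by Lemma \ref{lem:comm}. Let $T=g_0g_1-g_1g_0$. By \eqref{eq:twist} and the same lemma,
\[
(Tu)^2=\det(g_0g_1)^{-1}T^2u^2=\delta u^2 .
\]
Let $v$ span the $K$-line fixed by $g_0$. Then $g_0uv=\det(g_0)uv$, and so
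\[
g_0Tuv=T(\tr g_0-g_0)uv=Tuv.
\]
Thus $Tuv=av$ for some $a\in K^\times$, which gives $\delta u^2=a\bar a$. The element $(\delta/a)u$ has square $\delta$.
\end{proof}

\begin{lemma}\label{lem:nonCM}
If $d_s=1$ for some $s$, then the generic fiber does not have CM.
\end{lemma}

\begin{proof}
Otherwise the commutant of $E$ lies in $E$. Then a subgroup of finite index in $\Gamma$ consists of automorphisms of a polarized abelian variety, so $\Gamma$ is finite. It therefore preserves a definite Hermitian form on $V_s$. It also preserves an indefinite one, and this contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Corollary \ref{cor:beta} gives (1)$\Leftrightarrow$(2). By Proposition \ref{prop:star} and Lemma \ref{lem:nonCM}, (2) implies (3) and (5). Clearly (3) implies (4). Under (4), the Skolem--Noether theorem gives an invertible $(-1)$-semilinear element of $E_\l$. Then $d_s=d_{-s}=2-d_s$, which is (2).

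Now let $\mathcal B\subset E_\l$ be as in (5), with center $F'$. As $\dim_{F'}V=4$, the commutant $\mathcal B'$ of $\mathcal B$ is a quaternion algebra over $F'$, and it contains $Q_\l$. Choose anticommuting invertible $I_1,I_2\in Q_\l$. They have reduced trace zero in $\mathcal B'$, so they generate $\mathcal B'$ over $F'$. The field $L_\l\subset\mathcal B'$ commutes with both, hence $L_\l\subset F'$. So $L_\l$ is totally real and $-1\in H_\l$. Again \eqref{eq:stab} gives (2).
\end{proof}

\section{The generic fiber}

\begin{lemma}\label{lem:inv}
Let $t\in S$, $t\neq1$. Then $t^2=1$, and every $E_\l$ contains a $t$-semilinear involution. In particular $E_\l\supset M_2(\Q)$.
\end{lemma}

\begin{proof}
Let $t\al=\pi\al$ with $\pi\in\mathfrak V$. There is an involution $\mu$ of $\mathbb P^1$ which induces $\pi$ on the branch points $(0,1,\frac1\l,\infty)$. For $f=x^i(1-x)^j(1-\l x)^k$, the divisors of $f\circ\mu$ and $f^t$ agree modulo $N$. So $f\circ\mu=f^th^N$ for a rational function $h$, and $\tilde\mu(x,y)=(\mu(x),h(x)y^t)$ is an automorphism of the curve with $\tilde\mu A_\zeta=A_\zeta^t\tilde\mu$.

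The fixed points of $\mu$ are not branch points. After composing with a power of $A_\zeta$, we may assume that $\tilde\mu$ fixes a point above one of them. Then $\tilde\mu^2$ is a deck transformation with an unramified fixed point, so $\tilde\mu^2=1$ and $t^2=1$. The induced $u\in E_\l$ satisfies $K\oplus Ku\cong M_2(K^{\langle t\rangle})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose that some $d_s=1$, and let $\l$ be transcendental. By Lemma \ref{lem:nonCM}, Proposition \ref{prop:cross} applies. Let $t\in H_\l$ and $g\in\Gamma$. Since $gu_tg^{-1}\in E$ is $t$-semilinear, it lies in $Ku_t$. So $u_tgu_t^{-1}=\chi_t(g)g$ for a character $\chi_t:\Gamma\to K^\times$. Taking traces and determinants,
\begin{equation}\label{eq:chi}
\sigma_t(\tr g)=\chi_t(g)\tr g,\qquad\sigma_t(\det g)=\chi_t(g)^2\det g .
\end{equation}
Thus $\sigma_t$ fixes $c_0,c_1,c_\infty$, and it fixes $w$ because $g_0g_1g_\infty=1$. Lemmas \ref{lem:traces} and \ref{lem:inv} give $S\subset H_\l\subset\pm S$. By \eqref{eq:stab} and Theorem \ref{thm:1}, $-1\in H_\l$ if and only if $\beta\in\Qb$. Hence $H_\l=H$.

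It remains to identify $Q_\l$. By \eqref{eq:chi}, the element $g_r^\circ=(\tr g_r/\det g_r)\,g_r$ commutes with all $u_t$, so it lies in $Q_\l$. Its trace and determinant both equal $c_r$. Therefore $I_1=2g_r^\circ-c_r$ has square $c_r(c_r-4)$. If $c_r=4$, then $I_1$ is a nonzero nilpotent and $Q_\l$ is split.

Suppose that no $c_r$ equals $4$. If two of them vanished, $\al$ would be a permutation of $(x,x,\frac12-x,\frac12-x)$, and every $d_s$ would be even. So we can choose $r\ne r'$ with $c_rc_{r'}\neq0$. By Lemma \ref{lem:comm}, $I_2=g_r^\circ g_{r'}^\circ-g_{r'}^\circ g_r^\circ$ anticommutes with $I_1$ and has square $c_rc_{r'}\delta$. Hence $Q_\l\cong Q$.

Finally, suppose that $d_s\ne1$ for all $s$. Then $\Fil=\bigoplus_{d_s=0}V_s$ for every $\l$. A nonzero $t$-semilinear map preserves $\Fil$ if and only if $t$ satisfies \eqref{eq:stab}. So $E_\l=\End_{K^H}(V)\cong M_{2n}(K^H)$. This algebra contains $\End_K(V)=M_2(K)$, so $\Jn$ has CM.
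\end{proof}

\section{Quaternion algebras over $\Q$}

\subsection{Proof of Theorem \ref{thm:3}}

\begin{prop}\label{prop:descent}
Suppose that $\beta\in\Qb$. Then $D$ contains a quaternion algebra over $\Q$ if and only if no prime is obstructing.
\end{prop}

\begin{proof}
We first find the ramification of $D$. As all $d_s=1$, we have $\sigma_s(\delta)=16\prod_m\sin(\pi\{s\al_m\})>0$. So $D$ splits at the real places. It also splits at the primes not dividing $N$, where $K/F$ is unramified and $\delta$ is a unit.

Let $p\mid N$ and $N=p^eM$ with $M>2$. The primes of $F$ above $p$ are unramified in $K$, and they are inert exactly when $-1$ is a power of $p$ modulo $M$. At each of them $\delta$ has valuation $\nu_p$. So $D$ ramifies there if and only if they are inert and $\nu_p$ is odd. In the inert case the order $f$ of $p$ modulo $M$ is even, and the local degree of $F$ at $p$ is $\varphi(p^e)f/2$. This is even if $p^e>2$. If $p^e=2$, it is even exactly when $-1$ is a power of $4$ modulo $M$. Thus $p$ is obstructing if and only if $D$ ramifies above $p$ and the local degree is even.

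If $M\le2$, there is a single prime above $p$, of local degree $[F:\Q]$. Suppose that $D$ ramifies there and $[F:\Q]$ is even. By reciprocity, $D$ ramifies at an odd number of other primes. So $M=2$, and these are all the primes above $2$. Their local degree is then even, and $2$ is obstructing.

Hence there is an obstructing prime if and only if $D$ ramifies at a prime of even local degree. In that case $D$ is not of the form $\mathcal B\otimes_\Q F$. In the opposite case, let $\Sigma$ be the set of rational primes below the ramified primes. We have seen that $D$ ramifies at every prime above $\Sigma$. If $[F:\Q]$ is odd, then $|\Sigma|$ is even by reciprocity. If $[F:\Q]$ is even, we make $|\Sigma|$ even by adding, if necessary, a prime of even local degree. The algebra $\mathcal B$ over $\Q$ ramified exactly at $\Sigma$ satisfies $\mathcal B\otimes F\cong D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
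By \S\ref{ss:spec}, we must decide when $E$ contains a quaternion algebra over $\Q$. In cases (1) and (2) it contains $M_2(\Q)$, by Theorem \ref{thm:2} and Lemma \ref{lem:inv}. If neither holds, Theorems \ref{thm:1} and \ref{thm:2} give $E=K$ for $\beta\notin\Qb$ and $E=D$ for $\beta\in\Qb$. Now apply Proposition \ref{prop:descent}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}
Let $N$ be in the list. No prime can be obstructing, so $\beta\in\Qb$ gives a quaternion algebra over $\Q$ in every $E_\l$. Conversely, suppose that a fiber without CM admits a quaternion algebra. Then $|H_\l|$ is even. If $N\neq8$, then $G$ is cyclic, so $-1\in H_\l$. Whenever $-1\in H_\l$, \eqref{eq:stab} gives $d_s=1$ for all $s$. If $N=8$ and $-1\notin H_\l$, then $G=\pm H_\l$. Some $d_s$ equals $1$, since the fiber does not have CM, and hence all do. In every case $\beta\in\Qb$.

For the other $N$ we give examples. By \S\ref{ss:spec}, it suffices that the generic fiber has no CM and violates the equivalence. In the first two examples all $d_s=1$, and $S=\{1\}$ because some entry of $\al$ has a different order from the other three. There is an obstructing prime, so $E=D$ contains no quaternion algebra over $\Q$.

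\smallskip
(a) Let $N=2p^e$, with $4$ dividing the order of $2$ modulo $p$. Take $\al=(x,x+\frac12,-2x,\frac12)$ with $x=1/p^e$. Here $\nu_2=1$, and $2$ is obstructing.

(b) Let $N=12$. Take $\al=\frac1{12}(1,4,9,10)$. Here $\nu_3=1$, and $3$ is obstructing.

\smallskip
In the last two examples $S\ne\{1\}$, and $d_s=1$ for some but not all $s$. So $E\supset M_2(\Q)$, the generic fiber has no CM, and $\beta\notin\Qb$.

\smallskip
(c) Let $4\mid N$ and $N\ge16$. The units modulo $N$ are stable under $s\mapsto N/2-s$, so $\varphi(N)/4\geq2$ of them lie in $(0,N/4)$. Choose one with $s>1$, and let $b$ be the least odd integer with $sb>N/2$. Then $sb<N$ and $b<N/2$. For
\[
\al=\tfrac1N\big(1,\tfrac N2-1,b,\tfrac N2-b\big)
\]
we have $\frac N2-1\in S$, $d_1=0$ and $d_s=1$.

(d) In the remaining cases $N=N_1N_2$ or $N=2N_1N_2$, with $N_1,N_2>1$ odd and coprime. Put $z=0$ or $z=\frac12$ respectively, and take
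\[
\al=(x+y,\ x-y,\ z-x,\ z-x),\qquad x=1/N_1,\quad y=1/N_2.
\]
The unit which is $-1$ modulo $N_2$ and $1$ modulo $N/N_2$ lies in $S$. If $\{sx\},\{sy\}<\frac12$, then $d_s=1-2z$ when $\{sx\}>\{sy\}$, and $d_s=2-2z$ when $\{sx\}<\{sy\}$. Both cases occur, since $\frac1{N_2}<\frac{N_1-1}{2N_1}$ and $\frac1{N_1}<\frac{N_2-1}{2N_2}$. \qed

\subsection{A remark on large $N$}
Condition (2) of Theorem \ref{thm:1} says that $\al$ is a Hodge character of the Fermat surface of degree $N$. These are classified in \cite{Aoki}, \cite{AS}. For $N>180$ they are the permutations of
\[
(x,-x,y,-y),\quad(x,x+\tfrac13,x+\tfrac23,-3x),\quad(x,x+\tfrac12,2x+\tfrac12,-4x),\quad(x,x+\tfrac12,-2x,\tfrac12).
\]
In the first three cases $\delta$ is visibly a norm from $K$, so $D=M_2(F)$ and every $\Jn$ is isogenous to a square. In the last case $\delta$ is twice a norm, and $2$ is a norm if $4\mid N$. So for $N>180$ and $\beta\in\Qb$, every fiber admits a quaternion algebra over $\Q$, except when $\al$ is of the last type and $N/2$ is an odd divisor of some $4^r+1$.

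\section{Special fibers for $N$ prime to $6$}

Assume $\gcd(N,6)=1$. To prove Theorem \ref{thm:5}, we find all $t$ satisfying \eqref{eq:stab}. When $N$ is also prime to $35$, the answer can be read off from \cite[Theorem A]{Aoki}.

\subsection{Short relations}
Let $f:\frac1N\Z/\Z\to\Q$ be an odd function. Its \emph{size} is $|f|=\frac12\sum_x|f(x)|$. Let $f_M$ be its part supported on the points of exact order $M$. A \emph{top level} of $f$ is an $M$ which is maximal for divisibility subject to $f_M\neq0$. Call $f$ a \emph{relation} if $\sum_xf(x)\{sx\}=0$ for all $s\in G$.

Write $[x]=\mathbf 1_x-\mathbf 1_{-x}$. For $p\in\{5,7\}$ dividing $N$ and $px\neq0$, the distribution law for fractional parts gives the relation
\[
R_{p,x}=\sum_{r=0}^{p-1}\big[x+\tfrac rp\big]-[px].
\]
No terms cancel, so it has size $p+1$. We call its part of top level $M$ a \emph{$p$-line}. If $p^2\mid M$, the line has size $p$ and the rest of $R_{p,x}$ is $-[px]$. Otherwise we always take $x$ of order $M/p$; then the line has size $p-1$ and the rest is $[x]-[px]$.

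\begin{lemma}\label{lem:top}
A top level $M$ of a relation $f$ is not prime. If $f$ is integer valued and $|f|\le8$, then one of the following holds:
\begin{enumerate}
\item[(a)] $f_M$ is a $5$-line or a $7$-line;
\item[(b)] $|f_M|=8$ and $f_M$ is the sum of a $5$-line and a $p$-line, with $25\nmid M$ and $p^2\nmid M$;
\item[(c)] $M=35$, $|f_M|\ge6$, and $f(x+y)=a(x)+b(y)$ for $x$ of order $5$ and $y$ of order $7$, with nonzero odd functions $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be an odd primitive character modulo $M$. Multiply the relation by $\bar\chi(s)$ and sum over $s\in G$. Only the level $M$ contributes. As the Bernoulli number $B_{1,\bar\chi}$ is nonzero, we get $\sum_a f_M(a/M)\chi(a)=0$. For even $\chi$ this holds by parity.

For $p\mid M$, let $U_p$ be the group of units modulo $M$ which are $1$ modulo $M/p$. It has order $p-1$ or $p$. On points of order $M$, it acts freely on the $p$-primary component and trivially on the others. An imprimitive character is trivial on some $U_p$. So, for the set $\Pi$ of all primes dividing $M$, the function $h=f_M$ satisfies
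\begin{equation}\tag{$*_\Pi$}
\prod_{p\in\Pi}(1-\gamma_p)\,h=0\qquad\text{for all choices of }\gamma_p\in U_p .
\end{equation}
If $M$ were prime, $h$ would be constant and odd, hence zero.

Let $h$ be any function on the points of order $M$ satisfying $(*_\Pi)$ for some $\Pi$, and let $q\in\Pi$. Then $\prod_{p\ne q}(1-\gamma_p)h$ is $U_q$-invariant. So $h$ satisfies $(*_{\Pi\setminus q})$, unless the $q$-components of its support contain a whole $U_q$-orbit. By induction, a nonzero such $h$ has at least $4$ points in its support.

Now let $h=f_M$, with $f$ integer valued and $|f|\le8$. Let $q\ge11$, and suppose that the $q$-components of the support contain an orbit $O$. As $|O|\ge10$ and $\sum|h|\le16$, oddness gives $O=-O$, and some $c\in O$ carries total absolute value $1$. Take $\gamma_q$ with $\gamma_qc=-c$, and restrict $(1-\gamma_q)h$ to the points with $q$-component $c$. The result is the function $c+z\mapsto h(c+z)+h(c-z)$. It satisfies $(*_{\Pi\setminus q})$ and has one or two points in its support, a contradiction. So we can remove all $q\geq 11$ from $\Pi$, and assume $\emptyset\ne\Pi\subset\{5,7\}$.

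Put $U=\prod_{p\in\Pi}U_p$. Suppose that on each $U$-orbit $h$ is invariant under $U_5$ or $U_7$. Then $h$ is a sum of lines without cancellation, each of size at least $4$, and we are in case (a) or (b). Otherwise $\Pi=\{5,7\}$, and on some orbit $h$ is invariant under neither group.

Let $M\neq35$. This orbit differs from its negative, so the sum of $|h|$ over it is at most $8$. View it as an array whose columns are the $U_5$-orbits. By $(*_\Pi)$, any two columns differ by a constant vector. There are at least six columns and none is constant, so one has a single nonzero entry $\epsilon=\pm1$. Some other column differs from it by a constant $c\ne0$. That column contributes at least $3$, with equality only if it has four entries and $c=-\epsilon$. Hence the array is $4\times6$, and $\epsilon h$ is the indicator of a row minus that of a column. This is case (b).

Let $M=35$. Then $h(x+y)=a(x)+b(y)$, and we may take $a,b$ odd. Both are nonzero. Since $a(x)\pm b(y)\in\Z$, their values all lie in $\Z$ or all lie in $\frac12+\Z$. In either case $|h|=\frac12\sum_{x,y}\max(|a(x)|,|b(y)|)\ge6$. This is case (c).
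\end{proof}

\begin{lemma}\label{lem:short}
Let $f\neq0$ be an integer valued relation with $|f|\le8$. Then $f=R_{5,x}$, or $f=R_{7,x}$, or else $|f|=8$ and $|f_5|=1$.
\end{lemma}

\begin{proof}
Every top level contributes at least $4$ to $|f|$. If $|f|=4$, then $f$ is a $5$-line and $R_{5,x}-f$ is a relation of size $2$, which is impossible. So integer valued relations of size at most $4$ vanish. Also, for nonzero $x,x'$ of order prime to $5$,
\begin{equation}\label{eq:pair}
[x]-[5x]+[x']-[5x']=0\quad\Longrightarrow\quad x'=-x,
\end{equation}
since otherwise $\{x,x'\}=\{5x,5x'\}$ and $24x=0$. We now go through the cases of Lemma \ref{lem:top}.

In case (c) there is no room for another top level. Subtract $\frac12\sum_xa(x)R_{7,x}+\frac12\sum_yb(y)R_{5,y}$ from $f$. The difference is supported on the prime levels $5$ and $7$, so it vanishes. Hence
\[
f(7x)=a(7x)-a(x),\qquad f(5y)=b(5y)-b(y).
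\]
As $7^2\equiv-1\pmod5$ and $5^3\equiv-1\pmod7$, and $a,b$ are odd and nonzero, both $f_5$ and $f_7$ are nonzero. So $|f|=8$ and $|f_5|=1$.

In case (b), subtracting the two corresponding relations $R_{5,x}$ and $R_{p,x'}$ leaves size at most $4$. So $f=R_{5,x}+R_{p,x'}$ and $[x]-[5x]+[x']-[px']=0$. Then $x$ and $x'$ have the same order, so $p=5$. By \eqref{eq:pair}, $f=0$, a contradiction.

In case (a), let $R_{p,x}$ correspond to the line and put $f'=f-R_{p,x}$. Then $|f'|\le4$, and so $f'=0$, unless $p=5$, $25\nmid M$ and $|f|\geq7$. This proves the lemma for $|f|\le6$. In the remaining case, $f'=(f-f_M)-[x]+[5x]$ has size at most $6$. If $f'\neq0$, then $f'=R_{5,x'}$ has size exactly $6$, so the terms $-[x]$ and $[5x]$ do not cancel. They must be the two terms of $R_{5,x'}$ of order prime to $5$. By \eqref{eq:pair}, $x'=-x$ and $f=0$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:5}}
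By Proposition \ref{prop:cross} and Lemma \ref{lem:inv}, it suffices to show that every $t$ satisfying \eqref{eq:stab} lies in $P$. Since $\beta\notin\Qb$, no two entries of $\al$ add up to $0$. By \eqref{eq:stab},
\[
f=\sum_m[\al_m]+\sum_m[-t\al_m]
\]
is a relation. If $f=0$, then $t\in P$. Suppose $f\neq0$. Each order occurs an even number of times among the eight terms, and terms cancel in pairs, so every $|f_M|$ is even. By Lemma \ref{lem:short}, $f=R_{p,x}$ with $p\in\{5,7\}$ and $x\neq0$ of order prime to $p$.

If $p=7$, nothing cancels, and one of the quadruples $\al$, $-t\al$ consists of four terms $x+\frac r7$. Its sum is zero, so $4x=0$, which is impossible.

If $p=5$, exactly one entry of $\al$ cancels against one of $-t\al$. Discard the $5$-primary components. As both quadruples have sum zero, they become, up to order,
\[
(x,x,x,-3x)\quad\text{and}\quad(x,x,-5x,3x).
\]
One is a unit multiple of the other, so the second has three equal entries. Then $6x=0$, which is impossible. \qed

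\section{Other cases}

\subsection{$X_\l^{[6;4,3,1]}$, $X_\l^{[12;9,5,1]}$ and $X_\l^{[24;1,11,17]}$}
In these families all $d_s=1$ and $L=\Q$. Let $\mathcal B_6=\big(\frac{-3,2}{\Q}\big)$. Theorem \ref{thm:2} gives
\[
\begin{array}{c|c|c|c|c}
[N;i,j,k]&S&(c_0,c_1,c_\infty)&\delta&E\\ \hline
{[6;4,3,1]}&\{1\}&(3,1,3)&6&\mathcal B_6\\
{[12;9,5,1]}&\{1,5\}&(3,0,3)&2&M_2(\mathcal B_6)\\
{[24;1,11,17]}&\{1,11,17,19\}&(0,3,2)&1&M_4(\mathcal B_6)
\end{array}
\]
The first two families are studied in \cite{DFLST}. In the third, $\Jn$ is isogenous to the fourth power of an abelian surface with multiplication by $\mathcal B_6$.

\subsection{$X_\l^{[10;9,4,2]}$}
Here $\beta=2^{4/5}$, as noted in \cite[Example 2]{DFLST}, and $S=\{1\}$. The algebra $E=D$ over $\Q(\sqrt5)$ is ramified exactly at $2$ and $\sqrt5$. It contains no quaternion algebra over $\Q$. By Theorem \ref{thm:4}, $N=10$ is the smallest degree in which the original statement fails.

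\subsection{$X_\l^{[10;2,7,7]}$}
Here $\al=\frac1{10}(2,7,7,4)$, so $d_1=1$, $d_3=0$ and $S=\{1\}$. Thus $\beta=B(\frac45,\frac3{10})/B(\frac7{10},\frac25)$ is transcendental and $E=\Q(\zeta_5)$. This corrects \S7.3 of the arXiv version of \cite{DFLST}, where the quotient is said to be algebraic and a quaternion algebra is said to act.

\subsection{$X_\l^{[16;1,9,2]}$}\label{ss:16}
Here $\al=\frac1{16}(1,9,2,4)$ and $S=\{1\}$. We have $d_{9s}=d_s$, and $d_s=1$ exactly for $s=\pm3,\pm11$. So $\beta\notin\Qb$ and $E=K$.

\begin{prop}
In this family, the $\l\in\Qb$ such that $\Jn$ does not have CM and $E_\l\supset M_2(\Q)$ are dense in $\C$.
\end{prop}

\begin{proof}
At $\l=2$ the curve has the involution
\[
(x,y)\mapsto\Big(1-x,\ \frac{\sqrt{-1}\,y^9}{(1-x)^5(1-2x)}\Big).
\]
It induces a $9$-semilinear involution $u$ of $V$ which preserves $\psi$. Trivialize $V$ over the universal cover of $\C\setminus\{0,1\}$. For $s=3,11$, the line $\Fil_s(\l)$ varies holomorphically in a disc $\Delta_s\subset\mathbb P(V_s)$, and it is nonconstant by irreducibility. Moreover $u\Delta_3=\Delta_{11}$.

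Let $g\in SL_K(V)$ preserve $\psi$. Since $\Fil_{-s}$ is the annihilator of $\Fil_s$ in $V_{-s}$, the involution $gug^{-1}$ lies in $E_\l$ as soon as it maps $\Fil_3(\l)$ to $\Fil_{11}(\l)$. By weak approximation, these $g$ are dense in $SU(V_3)\times SU(V_{11})$. So the maps $gug^{-1}$ are dense among the biholomorphisms $\Delta_3\to\Delta_{11}$.

Given $\l_0$, choose a biholomorphism $\rho$ such that $\rho\Fil_3(\l)=\Fil_{11}(\l)$ holds at $\l_0$ but not identically. By Hurwitz's theorem, if $gug^{-1}$ is close to $\rho$, then $gug^{-1}\in E_\l$ for some $\l$ close to $\l_0$. For this $\l$ we have $E_\l\supset M_2(\Q)$, and $\l$ is algebraic because $E=K$.

It remains to show that only finitely many fibers have CM. Otherwise the image of the family in the moduli space of abelian varieties is a special curve, by the Andr\'e--Oort theorem \cite{Tsimerman}. It is then totally geodesic, so $\Fil_{11}=\rho\Fil_3$ identically for a fixed biholomorphism $\rho$. This $\rho$ intertwines the two projective actions of $\Gamma$, so $\sigma_3(c_1)=\sigma_{11}(c_1)$. But $c_1=2+\zeta^5+\zeta^{-5}$ is not fixed by $\sigma_9$.
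\end{proof}

\end{document}
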